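# Exactly Normal and Rate-Optimal Inference in Predictive Regressions with Arbitrary Predictors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests of predictability that use normal critical values are usually justified for one class of predictors at a time and need errors with finite variance. IVX tests also give up part of the least squares rate when the predictor is persistent. We construct a statistic whose null distribution is exactly $N(0,1)$ in every sample size and for every predetermined predictor. The intercept is unknown, and the errors are i.i.d. with an arbitrary unknown distribution.

For smooth error densities, with or without moments, the test has power at the least squares rate for stationary, fractional, mildly integrated and nearly integrated predictors, including those with infinite variance. When information accumulates at a steady deterministic rate, it is at least as powerful as the least squares test. A second, also exactly normal, version then attains the power envelope for known error density. We show that the rate cannot be improved, and that under a unit root no test valid for all predictors can be fully efficient.

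*Keywords.* Exact inference; fractional process; heavy tails; IVX; nearly integrated process; predictive regression; sequential ranks.

## 1. Introduction

Consider the regression
$$y_t=\mu+\beta x_{t-1}+u_t,\qquad t=1,\dots,n,\tag{1}$$
where the predictor may react to past errors. Applied work calls for a test on $\beta$ with normal critical values whose validity does not depend on the persistence or the tails of $x_t$. The leading method is IVX (Phillips and Magdalinos, 2009; Kostakis, Magdalinos and Stamatogiannis, 2015), which Kasparis (2026) has extended to heavy-tailed fractional processes and arrays.

Three limitations remain in that theory. Normality is asymptotic and is derived class by class. It requires errors with finite variance: under stable errors the estimators have non-pivotal limits and can be inconsistent. Finally, the estimator with the parametric rate is not always pivotal, while the pivotal estimator converges more slowly.

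We remove all three limitations when the errors are i.i.d.

- **Validity.** Our statistic is exactly $N(0,1)$ under the null, for every $n$, every error distribution and every predetermined predictor (Theorem 1).
- **Rate.** It detects local alternatives at the least squares rate, whatever the tails of the errors (Theorem 3). At an arbitrarily small cost in coverage, the confidence set has a diameter of the same order (Theorem 5).
- **Efficiency.** For regular predictors, such as stationary or mildly integrated ones with finite variance, exactness costs no local power (Theorems 3 and 4).
- **Limits.** The rate is optimal. For a random walk predictor, every test that is valid for all predictors has one-sided power with zero slope at the null (Theorem 6).

The statistic ranks each residual among the residuals *that come after it*. Given the past and the unordered list of remaining errors, the current error is a uniform draw from that list. This holds whatever the predictor has learned from earlier errors. Such ranks remove the intercept and the error distribution together, and they preserve the martingale structure that ordinary demeaning or ranking destroys.

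Earlier work achieves parts of this under other assumptions. Campbell and Yogo (2006), Jansson and Moreira (2006), Elliott, Müller and Watson (2015) and Werker and Zhou (2022) have power at the parametric rate. They use nonstandard critical values and an autoregressive model with finite variance. Breitung and Demetrescu (2015) obtain that rate with a standard limit for nearly integrated predictors, using deterministic instruments. The tests of Pitarakis (2025) have slower local rates. Those of Ibragimov, Kim and Skrobotov (2025) remove the intercept by differencing, which loses power under persistence.

The closest finite-sample results are due to Campbell and Dufour (1997) and Gungor and Luger (2020). They allow heteroskedasticity, but they handle the intercept by conservative bounds. For adaptively collected data, the exact tests of Nair and Janson (2023) need the mechanism that generates the regressor. The estimator of Ying, Khamaru and Zhang (2023) does not, but it is asymptotic and loses a slowly diverging factor in the rate. We know of no earlier test that has exact size under the assumptions of Theorem 1 together with these power properties.

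Several ingredients are borrowed. Exactly normal randomized rank statistics for exogenous designs go back to Bell and Doksum (1965). Sequential ranks appear in Mason (1981) and Henzi and Law (2023), and martingales based on sampling without replacement in Waudby-Smith and Ramdas (2020). The linear analogue of our ranks is forward demeaning (Arellano and Bover, 1995; Hjalmarsson, 2010). Fixing the variance of a martingale in advance is the idea of Lai and Siegmund (1983) and Hadad et al. (2021).

Independence of the errors is essential for exactness. Section 7 gives an asymptotic version for martingale difference errors with constant conditional variance. We do not treat conditional heteroskedasticity or nuisance regressors other than the intercept, and we report no simulations.

Section 2 states the assumptions, and Section 3 defines the statistic. Section 4 studies local power, Section 5 confidence sets, and Section 6 lower bounds. All proofs are in the Appendix.

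**Notation.** Write $X_t:=x_{t-1}$ and $N_t:=n-t+1$. For a sequence $v$, $\bar v_{s:t}$ is the average of $v_s,\dots,v_t$, and $\|v\|^2:=\sum_{t\le n}v_t^2$. Put $S_t:=\sum_{j\le t}(X_j-\bar X_{1:t})^2$, $q_p:=\Phi^{-1}(1-p)$ and $0/0:=0$. *Predictable* means $\mathcal F_{t-1}$-measurable. A nonnegative sequence is *bounded away from zero* if its reciprocal is $O_p(1)$. The model may change with $n$ unless stated otherwise.

## 2. Models and Main Assumptions

### 2.1. Regression Errors

**Assumption IID (independent errors).** *The processes $x_t,u_t$ are adapted to a filtration $\mathcal F_t$, and $\mu$ is $\mathcal F_0$-measurable. Each $u_t$ is independent of $\mathcal F_{t-1}$ and has distribution $F$.*

**Assumption DEN (error density).** *$F$ does not depend on $n$. It has a positive, absolutely continuous density $f$ with $I:=\int f'^2/f<\infty$.*

Assumption DEN is needed only for power. It allows Gaussian, Student and symmetric stable errors. Under it, define
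$$\varphi:=-f'/f,\qquad \zeta:=\Phi^{-1}\circ F,\qquad \tau:=\mathbf E[\zeta(u_1)\varphi(u_1)]=\int\zeta' f>0 .$$

### 2.2. Covariates

The conditions of this subsection are also needed only for power.

**Assumption SC (scale).** *For some constants $s_n>0$ and $\mathcal F_0$-measurable $c_n$, the variables $Y_t:=(X_t-c_n)/\sqrt{s_n}$ satisfy $\|Y\|=O_p(1)$.*

**Assumption WP (weak persistence).** *Assumption SC holds, and $\max_t|\sum_{j\le t}Y_j|=o_p(\sqrt n)$. The finite-dimensional distributions of $Q_n(r):=\sum_{t\le nr}Y_t^2$ converge to those of a strictly increasing, stochastically continuous process $Q$ on $[0,1]$.*

When $Q(r)=r$, we call the predictor **regular**.

**Assumption LF (unpredictable low-frequency component).** *Assumption SC holds, and for all $0\le r<r'\le1$,*
$$\lim_{\varepsilon\downarrow0}\limsup_{n}\sup_W P\Big(\Big|n^{-1/2}\sum_{nr<t\le nr'}Y_t-W\Big|\le\varepsilon\Big)=0,$$
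*where $W$ ranges over $\mathcal F_{\lfloor nr\rfloor}$-measurable variables.*

Under either assumption $S_n$ has exact order $s_n$, so $\sqrt{s_n}$ is the least squares rate. The usual models fall under one of the two.

**Assumption LP (linear process).** *We have $x_t=x_t^0+\sum_{j=0}^{t-1}\theta_j\xi_{t-j}$, where $x^0$ is $\mathcal F_0$-measurable and the $\theta_j$ may depend on $n$. The $\xi_t$ are adapted, $\xi_t$ is independent of $\mathcal F_{t-1}$, and its law depends on neither $t$ nor $n$. For some $b_n>0$, $b_n^{-1}\sum_{t\le n}\xi_t$ converges to a nondegenerate stable law of index $\alpha\in(0,2]$, taken to be $N(0,1)$ if $\alpha=2$.*

The dependence between $\xi_t$ and $u_t$ is unrestricted. Put $\Theta_n^2:=\sum_{j<n}\theta_j^2>0$ and $s_n:=b_n^2\Theta_n^2$. The filter is

- **short** if $\sum_{\varepsilon n\le j<n}\theta_j^2=o(\Theta_n^2)$ for each $\varepsilon>0$;
- **long** if $n^{-1/2}\Theta_n^{-1}\sum_{j<nr}\theta_j\to K(r)$ on $[0,1]$, where $K$ is not identically zero on any interval $[0,\varepsilon]$.

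**Proposition 1.** *Suppose that Assumption LP holds.*

*(a) If the filter is short and $\sum_t(x^0_{t-1}-c_n)^2=o_p(s_n)$, then WP holds. The predictor is regular if $\alpha=2$. Otherwise $Q$ is an $\alpha/2$-stable subordinator.*

*(b) If the filter is long and $\sum_t(x^0_{t-1}-c_n)^2=O_p(s_n)$, then LF holds.*

**Remark 1.** With zero presample innovations, this covers each class in Kasparis (2026).

(a) A fixed square-summable filter is short. A filter $\theta_j\sim Cj^{d-1}$ is short for $d\le1/2$ and long for $d>1/2$. Up to slowly varying factors, $\sqrt{s_n}=n^{1/\alpha+(d-1/2)_+}$. For $d>1/2$ this is the parametric rate of that paper's weighted IV estimator. For $d<1/2$ and $\alpha<2$ it is faster.

(b) For arrays, $\theta_j=\sum_{i\le j}\rho_n^{j-i}\psi_i$, where $\Psi_j:=\sum_{i\le j}\psi_i\sim Cj^{d-1}$ and $d>0$. Summation by parts gives $\theta_j=\Psi_j+(\rho_n-1)\sum_{i<j}\rho_n^{j-1-i}\Psi_i$. If $\rho_n=1+c/n$, then $\theta_j=O(j^{d-1})$ and
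$$n^{1-d}\theta_{\lfloor nr\rfloor}\to C\Big\{r^{d-1}+c\int_0^re^{c(r-v)}v^{d-1}dv\Big\}.$$
So the filter is again short for $d\le1/2$ and long for $d>1/2$.

(c) Let $\rho_n=1-1/\kappa_n$, with $\kappa_n\to\infty$ and $\kappa_n=O(n^{1-\varepsilon'})$. Fatou's lemma gives $\Theta_n\gtrsim\kappa_n^{d-1/2}$. By Young's inequality, the norm of the lags beyond $\varepsilon n$ is $o(\kappa_n^{1/2})$ if $d=1$ and $\psi$ is summable. It is $O(\kappa_nn^{d-3/2})$ if $\psi_i=O(i^{d-2})$ and $d<3/2$. In both cases the filter is short.

## 3. Exact Inference

To test $H_0:\beta=\beta_0$, put $e_t:=y_t-\beta_0X_t$. Draw independent uniform variables $V_1,\dots,V_n$ on $(0,1)$, independently of $\mathcal F_n$. Define the *forward ranks* and their normal scores by
$$U_t:=\frac{\#\{j\ge t:e_j<e_t\}+V_t\,\#\{j\ge t:e_j=e_t\}}{N_t},\qquad \eta_t:=\Phi^{-1}(U_t).$$
For predictable weights $g_t$ with $\sum_tg_t^2=1$, let
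$$T_n(\beta_0):=\sum_{t=1}^ng_t\eta_t .\tag{2}$$

**Theorem 1.** *Under Assumption IID, $T_n(\beta)\sim N(0,1)$ exactly, for every $n$, every $F$ and every predictor.*

Thus $\mathcal C:=\{\beta_0:|T_n(\beta_0)|\le q_{p/2}\}$ has coverage exactly $1-p$. The predictor may have any memory and any tails. It may also be explosive, or have breaks, trends or an arbitrary initial condition.

**Remark 2.** The same proof applies to the residuals $y_t-m_0(x_{t-1})$ when the regression function is specified up to a constant. It also applies to vector weights with $\sum g_tg_t'\preceq \mathrm{Id}$. After adding an independent Gaussian vector with covariance $\mathrm{Id}-\sum g_tg_t'$, one obtains exact $\chi^2$ tests of joint predictability.

## 4. Limit Theory under Local Alternatives

### 4.1. Weights

Call the weights *admissible* if they are predictable functions of the $X$'s, $\sum g_t^2=1$, and $g_t=0$ for $t>n-m_n$, where $m_n\to\infty$ is deterministic. Define
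$$B_t:=\sum_{j\le t}g_j/N_j,\qquad z_t:=g_t-B_t,\qquad D_n:=\sum_tz_tX_t .$$
For any sequence $v$, $\sum z_tv_t=\sum g_t(v_t-\bar v_{t:n})$. The contrasts $v\mapsto v_t-\bar v_{t:n}$ are mutually orthogonal. Hence
$$\sum_t z_t=0,\qquad \|z\|^2=\sum_t g_t^2(1-1/N_t)\le1,\qquad \max_t|B_t|\le m_n^{-1/2}.\tag{3}$$
So $z_t$ is a predictable instrument that is exactly orthogonal to the intercept.

We use the following *default weights*, for $n\ge16$. Let $k:=\lfloor n/4\rfloor$. Let $\tilde X_t:=\sqrt{1-1/t}\,(X_t-\bar X_{1:t-1})$, with $\tilde X_1=0$, so that $S_t=\sum_{j\le t}\tilde X_j^2$. Put
$$\rho:=\frac{\big(\sum_{k<t\le2k}X_t-\sum_{t\le k}X_t\big)^2}{2kS_{2k}}\in[0,1],\qquad m:=\Big\lfloor\tfrac12\max(\rho k,\sqrt k)\Big\rfloor,\qquad \nu:=n-2m .$$
With $G_t:=\sum_{j\le t}g_j^2$ and the cap $\bar G(r):=2r-r^2$, set
$$g_t:=\begin{cases}\operatorname{sgn}(\tilde X_t)\,\min\big\{t\tilde X_t^2/(nS_t),\ \bar G(t/n)-G_{t-1}\big\}^{1/2},&t\le\nu,\\[2pt] \pm\{(1-G_\nu)/m\}^{1/2},&\nu<t\le\nu+m,\\[2pt] 0,&t>\nu+m.\end{cases}\tag{4}$$
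The sign in the second line is that of $B_\nu$, and is positive if $B_\nu=0$. Since $\nu\ge3k$ and $m$ depends only on $X_1,\dots,X_{2k}$, these weights are admissible.

The first line tracks the recursively demeaned predictor. The other two compare two late blocks of the sample. Those blocks are asymptotically negligible unless the first half of the sample shows low-frequency variation.

### 4.2. Rate and Efficiency

In this section $\beta_0=\beta-h/\sqrt{s_n}$ for a fixed $h$, and $a_t:=hY_t$.

**Theorem 2.** *Under Assumptions IID, DEN and SC, for any admissible weights,*
$$T_n(\beta_0)=T_n(\beta)+\sum_tg_t\{\zeta(u_t+a_t)-\zeta(u_t)\}-\tau\sum_tB_ta_t+o_p(1).\tag{5}$$
*If also $\max_t|g_t|=o_p(1)$, then $T_n(\beta_0)=T_n(\beta)+\tau hD_n/\sqrt{s_n}+o_p(1)$.*

**Theorem 3.** *Use the default weights, and suppose that WP or LF holds.*

*(a) $|D_n|/\sqrt{s_n}$ is bounded away from zero.*

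*(b) Under Assumptions IID and DEN,*
$$\lim_{|h|\to\infty}\liminf_{n\to\infty}P\big(|T_n(\beta_0)|>q_{p/2}\big)=1 .$$

*(c) If in addition the predictor is regular, then $\max_t|g_t|=o_p(1)$, $D_n/\sqrt{s_n}\to_p1$, and $T_n(\beta_0)\to_dN(\tau h,1)$.*

**Remark 3.** Suppose that the predictor is regular and the errors have variance $\sigma^2<\infty$. The least squares $t$-statistic then has limit $N(h/\sigma,1)$. Chernoff and Savage (1958) proved that $\tau\ge1/\sigma$, with equality only for Gaussian $F$. So $T_n$ matches least squares under Gaussian errors and is strictly more powerful otherwise. Parts (b) and (c) hold even when the errors have no mean.

### 4.3. Estimated Scores

The factor $\tau$ can be raised to $\sqrt I$ without losing exactness. From an i.i.d. sample with finite Fisher information, Bickel (1982, Lemma 6.1) constructs a bounded estimator of the location score. It is consistent in $L^2$ of the sampling distribution. Let $l:=\lceil\sqrt n\rceil$, and let $\hat\varphi$ be this estimator computed from $e_2-e_1,\dots,e_l-e_1$.

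For $t>l$, standardize the list $\{\hat\varphi(e_j-e_1):j\ge t\}$ to mean zero and variance one. Let $\chi_t$ be its entry for $j=t$. Put $\chi_t=0$ if $t\le l$ or the list is constant.

Under the null, given the past and the unordered remaining residuals, $g_t\chi_t$ has a known, centred, finitely supported law. Skorokhod's embedding represents this law as the exit position of a Brownian motion from an independent random interval. Simulate the interval and the stopped path, conditionally on the exit position being the observed $g_t\chi_t$. Join the $n$ paths and continue with an independent Brownian motion. Let $T_n^*(\beta_0)$ be the value of the resulting path at time one.

**Theorem 4.** *Use the default weights.*

*(a) Under Assumption IID, $T_n^*(\beta)\sim N(0,1)$ exactly.*

*(b) If also DEN and SC hold and $\max_t|g_t|=o_p(1)$, then*
$$T^*_n(\beta_0)=T^*_n(\beta)+\sqrt I\,hD_n/\sqrt{s_n}+o_p(1).$$
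*In particular, $T_n^*(\beta_0)\to_dN(\sqrt I\,h,1)$ for regular predictors.*

## 5. Confidence Sets

Theorem 3 is local, and does not rule out distant points of $\mathcal C$. We remove such points with a projected sign test, in the spirit of Campbell and Dufour (1997). Its boundaries come from the method of mixtures (Robbins, 1970).

For $t>k$, let $Z_t:=(X_t-\bar X_{1:k})/\sqrt{S_k}$, with $Z_t=0$ if $S_k=0$. Fix a small $p'>0$. For $i\in\mathbb N$, $j\in\mathbb Z$ and $\varsigma=\pm1$, define
$$\lambda_t:=\min\{1,[\varsigma(iZ_t-j/\sqrt n)]_+\},\qquad\Lambda:=\sum_{t>k}\lambda_t^2,\qquad p_{ij}:=\frac{p'}{16i^2(1+j^2)} .$$
Let $\mathcal C'$ be the set of $\beta_0$ for which some $\mu_0$ satisfies, for all $(i,j,\varsigma)$,
$$\Big|\sum_{t>k}\lambda_t\operatorname{sgn}(y_t-\mu_0-\beta_0X_t)\Big|\le\Big\{(1+\Lambda)\log\frac{1+\Lambda}{p_{ij}^2}\Big\}^{1/2}.\tag{6}$$

**Theorem 5.** *(a) Under Assumption IID with continuous $F$, $\mathcal C\cap\mathcal C'$ has coverage between $1-p-p'$ and $1-p$, for every $n\ge16$ and every predictor.*

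*(b) Suppose also that DEN holds, and that the predictor is regular, satisfies LF, or is as in Proposition 1(a). Then*
$$\sup\{|\beta_0-\beta|:\beta_0\in\mathcal C\cap\mathcal C'\}=O_p(s_n^{-1/2}).$$

The corresponding test is therefore consistent against all alternatives with $\sqrt{s_n}\,|\beta-\beta_0|\to\infty$.

## 6. Lower Bounds

A possibly randomized test based on $(y_t,X_t)_{t\le n}$ is *universally valid* if it rejects with probability at most $p$ whenever IID holds and $\beta=\beta_0$.

**Theorem 6.** *Consider any sequence of universally valid tests.*

*(a) Under IID, DEN and SC, if $\beta-\beta_0=o(s_n^{-1/2})$, then the limiting power is at most $p$.*

*(b) Under IID and DEN, if the predictor is regular and $\beta-\beta_0=h/\sqrt{s_n}$, then the limiting power is at most $\Phi(\sqrt I\,|h|-q_p)$.*

*(c) Let $x_t=\sum_{j\le t}\xi_j$, where all $\xi_t,u_t$ are independent $N(0,1)$. Let $\mu=\beta_0=0$ and $\beta=h/n$, with $|h|\le1/3$. Then, for every $n$, the power is at most $p+2h^2$.*

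The one-sided test based on $T_n^*$ attains the bound in (b).

In (c), an investigator who knew that the predictor was exogenous would use the one-sided least squares test. Its power is
$$\mathbf E\,\Phi(h\sqrt{S_n}/n-q_p)=p+C_nh+O(h^2),$$
where $C_n$ has a positive limit. So under a unit root, universal validity must cost some power, although by Theorem 3 it costs nothing in rate.

## 7. Martingale Difference Errors

The instrument $z_t$ also works under Assumption MDE of Kasparis (2026). That assumption requires $\mathbf E(u_t\mid\mathcal F_{t-1})=0$ and $\mathbf E(u_t^2\mid\mathcal F_{t-1})=\sigma^2$, which we take to be positive. It also requires $\max_t\mathbf E(u_t^21\{|u_t|\ge A_n\}\mid\mathcal F_{t-1})=o_p(1)$ for all $A_n\to\infty$.

**Proposition 2.** *Suppose that MDE holds.*

*(a) Let the weights be admissible with $\max_t|g_t|=o_p(1)$, and let $\hat\sigma^2$ be the sample variance of the $e_t$. Under $H_0$, $\sum_tz_te_t/\hat\sigma\to_dN(0,1)$ for every sequence of predictors.*

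*(b) With the default weights and under WP or LF, the estimator $\hat\beta:=\sum_tz_ty_t/D_n$ satisfies $\hat\beta-\beta=O_p(s_n^{-1/2})$.*

The condition in (a) can be enforced for every predictor by adding $1/\log n$ to the minimum in (4). This does not affect the rate under LF or for regular predictors.

# APPENDIX

## A. Proof of Theorem 1 and Technical Lemmas

**Proof of Theorem 1.** At $\beta_0=\beta$, the ranks of the $e_t$ are those of the $u_t$. Let $\mathcal G_t$ be generated by $\mathcal F_t$, by $V_1,\dots,V_t$, and by the order statistics of $(u_{t+1},\dots,u_n)$. Together with $u_t$, these order statistics determine those of $(u_t,\dots,u_n)$. Hence $\mathcal G_t$ is a filtration and $U_t$ is $\mathcal G_t$-measurable.

The vector $(u_t,\dots,u_n)$ is i.i.d. and is independent of $\mathcal F_{t-1}$ and the $V$'s. Given $\mathcal G_{t-1}$, therefore, $u_t$ is a uniform draw from a known list of $N_t$ values. The variable $U_t$ is the randomized probability integral transform of this draw. So $\eta_t$ is $N(0,1)$ and independent of $\mathcal G_{t-1}$.

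For real $v$, it follows that $\exp\{\mathrm iv\sum_{j\le t}g_j\eta_j+\frac12v^2\sum_{j\le t}g_j^2\}$ is a bounded martingale. Its expectation at $t=n$ gives $\mathbf Ee^{\mathrm ivT_n(\beta)}=e^{-v^2/2}$. ∎

The three lemmas below assume IID and DEN.

**Lemma A1.** *For admissible weights, $T_n(\beta)-\sum_tz_t\zeta(u_t)\to0$ in $L^2$.*

*Proof.* The difference is $\sum g_tR_t$, where $R_t:=\eta_t-\zeta(u_t)+\overline{\zeta(u)}_{t:n}$. By the preceding proof, $R_t$ is a $\mathcal G_t$-martingale difference. It is independent of $\mathcal F_{t-1}$, and its law depends only on $N_t$. The second moment of the sum is therefore at most $\max_{t\le n-m_n}\mathbf ER_t^2$.

As $N_t\to\infty$, $U_t-F(u_t)\to_p0$, so $\eta_t-\zeta(u_t)\to_p0$. Both variables are standard normal, so this also holds in $L^2$. The average has variance $1/N_t$. ∎

For predictable $a_t$, let $L_n:=\prod_tf(u_t+a_t)/f(u_t)$ and $dP^a:=L_n\,dP$. Under $P^a$, Assumption IID holds for the errors $u_t+a_t$. In particular, for $a_t=(\beta-\beta_0)(X_t-c_n)$, the hypothesis $H_0$ is true under $P^a$, with intercept $\mu+(\beta-\beta_0)c_n$.

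**Lemma A2.** *Under $P$, the following hold.*

*(i) If $\|a\|=O_p(1)$, then $1/L_n=O_p(1)$.*

*(ii) If $\|a\|=o_p(1)$, then $L_n\to_p1$.*

*(iii) If $\|a\|\to_p|h|$ and $\max_t|a_t|=o_p(1)$, then $\log L_n\to_dN(-h^2I/2,h^2I)$.*

Since $P(A)\le P(L_n<\varepsilon)+P^a(A)/\varepsilon$, part (i) shows that events of small $P^a$-probability have small $P$-probability, uniformly in large $n$.

*Proof.* By stopping, we may assume that $\|a\|^2\le K$. For real $v$, let $\omega_v(u):=\{f(u+v)/f(u)\}^{1/2}-1$. Finite Fisher information gives $\mathbf E\omega_v^2\le Iv^2/4$, and $\omega_v/v\to-\varphi/2$ in $L^2(F)$ as $v\to0$ (van der Vaart, 1998, Section 7.2). Also $\mathbf E\omega_v=-\mathbf E\omega_v^2/2$.

Write $w_t:=\omega_{a_t}(u_t)$, so that $\log L_n=2\sum\log(1+w_t)$. Both $\sum w_t$ and $\sum w_t^2$ are $O_p(1)$. They are $o_p(1)$ if $\|a\|=o_p(1)$, which proves (ii).

For $w\ge\varepsilon-1$ we have $\log(1+w)\ge w-C_\varepsilon w^2$. For $\varepsilon\le1/2$,
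$$P\big(\min_t(1+w_t)<\varepsilon\big)\le4K\sup_{0<|v|\le\sqrt K}\mathbf E\big[(\omega_v/v)^2;\,1+\omega_v<\varepsilon\big].$$
The family $\omega_v/v$ is relatively compact in $L^2(F)$, so its squares are uniformly integrable. Since $f$ is positive and continuous, $\sup_{|v|\le\sqrt K}P(1+\omega_v<\varepsilon)\to0$ as $\varepsilon\to0$. The right side therefore tends to zero, which proves (i).

In case (iii), $\sum w_t=-\frac12\sum a_t\varphi(u_t)-h^2I/8+o_p(1)$, $\sum w_t^2\to_ph^2I/4$, and $\max_t|w_t|=o_p(1)$. Expand the logarithm and apply the martingale central limit theorem. ∎

**Lemma A3.** *Let $\psi\in L^2(F)$ have mean zero. Let $w,a,a'$ be predictable, with $\|w\|\le2$ and $\|a\|+\|a'\|=O_p(1)$.*

*(i) If $\|a-a'\|=o_p(1)$, then $\sum w_t\{\psi(u_t+a_t)-\psi(u_t+a_t')\}=o_p(1)$.*

*(ii) If $\max_t|w_t|=o_p(1)$, then $\sum w_t\{\psi(u_t+a_t)-\psi(u_t)\}=\mathbf E[\psi\varphi]\sum w_ta_t+o_p(1)$.*

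*Proof.* Approximate $\psi$ in $L^2(F)$ by $\psi_0$, a smooth compactly supported function minus its mean. Under $P^a$, the sum $\sum w_t(\psi-\psi_0)(u_t+a_t)$ has second moment at most $4\mathbf E(\psi-\psi_0)^2$. By Lemma A2(i), it can be made arbitrarily small in $P$-probability. The same holds with $a'$ or $0$ in place of $a$. Also, $\mathbf E\psi_0'=\mathbf E[\psi_0\varphi]$ approximates $\mathbf E[\psi\varphi]$. So it suffices to treat $\psi_0$.

The sum in (i) is then at most $C\|w\|\|a-a'\|$ in absolute value. The sum in (ii) is $\sum w_ta_t\psi_0'(u_t)+O(\max_t|w_t|\,\|a\|^2)$. The martingale $\sum w_ta_t\{\psi_0'(u_t)-\mathbf E\psi_0'\}$ has conditional variance $O(\max_tw_t^2\|a\|^2)=o_p(1)$. ∎

## B. Proofs for Section 4

**Proof of Theorem 2.** Apply Lemma A1 under $P^a$, and return to $P$ by Lemma A2(i). This gives $T_n(\beta_0)=\sum z_t\zeta(u_t+a_t)+o_p(1)$. Subtract the expansion of $T_n(\beta)$ in Lemma A1, and write $z=g-B$. By (3), Lemma A3(ii) applies with $w=B$, which gives (5). For the last claim, apply it also with $w=g$, and use $\sum z_tY_t=D_n/\sqrt{s_n}$. ∎

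**Proof of Theorem 3.** We treat WP in Steps 1–4 and LF in Step 5.

*Step 1: approximations.* Put $\bar Y_{1:0}=0$. By Hardy's inequality on $t\le\varepsilon n$, and the bound on partial sums elsewhere,
$$\sum_t\bar Y_{1:t-1}^2\le4Q_n(\varepsilon)+o_p(1).$$
The same argument applies in reverse time. Letting $\varepsilon\to0$, we obtain
$$\sum_t\bar Y_{t:n}^2=o_p(1),\qquad\|\tilde X/\sqrt{s_n}-Y\|=o_p(1).\tag{7}$$
Hence $S_t/s_n=Q_n(t/n)+o_p(1)$ uniformly in $t$, and $S_k/s_n$ is bounded away from zero. It follows that $\rho=o_p(1)$, $m/n=o_p(1)$, and $\sum_{t>\nu}Y_t^2=o_p(1)$.

*Step 2: part (a).* Let $\Gamma:=\sum_{k<t\le3k}g_t^2$. Either the cap in (4) binds at some $t\in(2k,3k]$ or it binds at none. Accordingly,
$$\Gamma\ge\min\Big\{\bar G(2k/n)-\bar G(k/n),\ \frac{2k\,(S_{3k}-S_{2k})}{nS_{3k}}\Big\},$$
so $\Gamma$ is bounded away from zero. By (4), $|\tilde X_t|\ge|g_t|\sqrt{S_k}$ for $k<t\le3k$. Step 1 now gives
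$$\frac{D_n}{\sqrt{s_n}}=\sum_{t\le\nu}\frac{|g_t\tilde X_t|}{\sqrt{s_n}}+o_p(1)\ge\Gamma\sqrt{S_k/s_n}+o_p(1).$$

*Step 3: part (b).* Let $a_t':=h\tilde X_t1\{t\le\nu\}/\sqrt{s_n}$ and $\Delta(u,v):=|\zeta(u+v)-\zeta(u)|$. By Step 1, $\|a-a'\|=o_p(1)$ and $\sum B_ta_t=h\sum g_t\bar Y_{t:n}=o_p(1)$. The function $\zeta$ is increasing, and $hg_ta_t'\ge0$. So (5) and Lemma A3(i) yield
$$\operatorname{sgn}(h)\{T_n(\beta_0)-T_n(\beta)\}=\sum_t|g_t|\,\Delta(u_t,a_t')+o_p(1).$$
On $\{S_k\ge\varepsilon^2s_n\}$, this sum is at least $W:=\sum_{k<t\le3k}|g_t|\,\Delta(u_t,h\varepsilon g_t)$.

Let $\ell(v):=-\log\mathbf Ee^{-\Delta(u_1,v)}$. On each half-line, $\ell$ increases to infinity with $|v|$. Also $\ell(v)\ge c\min(|v|,1)$ for some $c>0$, because $\zeta'$ is bounded below on compact sets. By Jensen's inequality, for $|g|\le1$,
$$\mathbf Ee^{-|g|\Delta(u_1,Hg)}\le e^{-|g|\ell(Hg)}\le e^{-\kappa(H)g^2},\qquad\kappa(H):=\inf_{0<|g|\le1}\frac{\ell(Hg)}{|g|}.$$
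For $|H|\ge1$, splitting at $|g|=|H|^{-1/2}$ shows that
$$\kappa(H)\ge\min\{c|H|^{1/2},\,\ell(|H|^{1/2}),\,\ell(-|H|^{1/2})\},$$
which tends to infinity with $|H|$.

Write $\kappa=\kappa(h\varepsilon)$. Successive conditioning gives $\mathbf Ee^{-W+\kappa\Gamma}\le1$, and hence
$$P(W\le\kappa\varepsilon/2,\ \Gamma\ge\varepsilon)\le e^{-\kappa\varepsilon/2}.$$
Since $T_n(\beta)\sim N(0,1)$, part (b) follows on letting $n\to\infty$, then $|h|\to\infty$, and then $\varepsilon\to0$.

*Step 4: part (c).* Here $Q_n(r)\to_pr$ uniformly, so $\max_t|Y_t|=o_p(1)$. Fix $\varepsilon<1/2$. Uniformly in $t\ge n\varepsilon/4$,
$$\hat g_t^2:=\frac{t\tilde X_t^2}{nS_t}=(1+o_p(1))\frac{\tilde X_t^2}{s_n}.$$
Using the cap at time $n\varepsilon/4$, we get $G_{t-1}+\hat g_t^2\le t/n+\varepsilon/4+o_p(1)$ for $n\varepsilon\le t\le n(1-\varepsilon)$. On this range $\bar G(t/n)\ge t/n+\varepsilon/2$, so the cap does not bind, with probability tending to one.

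On the same range, therefore, $g-Y$ has norm $o_p(1)$. Off it, both $g$ and $Y$ have squared norm $2\varepsilon+o_p(1)$. Hence $\|g-Y\|=o_p(1)$. The claims follow from (7) and Theorem 2.

*Step 5: Assumption LF.* We have $S_{2k}\le s_n\|Y\|^2$. Apply LF with $(r,r')=(1/4,1/2)$, noting that a single term $n^{-1/2}Y_t$ is negligible. This shows that $\rho$, and hence $m/n$, is bounded away from zero.

Choose $r\in(1/2,1)$ so that $A:=\{n-m\le nr\}$ has probability close to one for all large $n$. This event is in $\mathcal F_{\lfloor nr\rfloor}$. On $A$, for $t>nr$, we have $g_t=0$ and $B_t=B:=B_{\lfloor nr\rfloor}$. The cap gives $1-G_\nu\ge(2m/n)^2$, and $N_t\le2m$ for $t>\nu$. By the choice of sign in (4),
$$|B|\ge\tfrac12\{(1-G_\nu)/m\}^{1/2}\ge\sqrt m/n\ge\{(1-r)/n\}^{1/2}.$$
On $A$, the definition of $D_n$ and (5) give
$$\frac{D_n}{\sqrt{s_n}}=W_1-B\sum_{t>nr}Y_t,\qquad T_n(\beta_0)-T_n(\beta)=W_2-\tau hB\sum_{t>nr}Y_t+o_p(1),$$
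where $W_1$ and $W_2$ are $\mathcal F_{\lfloor nr\rfloor}$-measurable. Divide the first identity by $\sqrt nB$ and the second by $\tau h\sqrt nB$. Parts (a) and (b) then follow from LF with $r'=1$. ∎

**Proof of Theorem 4.** (a) Let $\mathcal H_t$ be generated by $\mathcal G_t$ and the first $t$ simulated intervals and paths. Given $\mathcal H_{t-1}$, the variable $g_t\chi_t$ has the law used in the embedding. The $t$-th path is therefore conditionally a stopped Brownian motion.

By backward induction and the strong Markov property, the paths from $t$ onward, with the final continuation, form a Brownian motion given $\mathcal H_{t-1}$. Take $t=1$.

(b) We first work under an arbitrary sequence of null models satisfying DEN. Conditionally on $u_1$, Bickel's result gives
$$\int\{\hat\varphi(u-u_1)-\varphi(u)\}^2f(u)\,du\to_p0 .$$
By the law of large numbers, $\chi_t-\varphi(u_t)/\sqrt I\to0$ in conditional probability given $\mathcal F_l$, uniformly in $l<t\le n-m_n$. Since $\mathbf E(\chi_t^2\mid\mathcal F_l)\le1=\mathbf E\varphi^2/I$, it follows that
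$$\max_{l<t\le n-m_n}\mathbf E\big[\{\chi_t-\varphi(u_t)/\sqrt I\}^2\mid\mathcal F_l\big]\to_p0.\tag{8}$$
Given $\mathcal F_l$, $\chi_t$ is independent of $\mathcal F_{t-1}$. Also $G_l\le2l/n$. The martingale argument of Lemma A1 therefore gives
$$\sum g_t\chi_t=\sum z_t\varphi(u_t)/\sqrt I+o_p(1).\tag{9}$$

Let $(-A_t,A_t')$ be the $t$-th interval, $\sigma_t$ the exit time, and $M_t:=\max(A_t,A_t')$. Given the interval and $\mathcal H_{t-1}$, the standard exit formulas give
$$\mathbf E\sigma_t=A_tA_t',\qquad\mathbf E\sigma_t^2\le\tfrac53M_t^2A_tA_t',\qquad A_tA_t'\le2\,\mathbf E\big[(g_t\chi_t)^2;\,|g_t\chi_t|=M_t\big].$$
Fix a sequence $\varepsilon_n\to0$, and consider the indices with $|g_t|\le\varepsilon_n$.

By (8), these indices satisfy the Lindeberg condition. So, for fixed $\varepsilon$, the times $\sigma_t$ with $M_t>\varepsilon$ have sum $o_p(1)$, and so do their conditional means. The sum of the other times differs from its compensator by a martingale with variance at most $5\varepsilon^2/3$.

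Also $\mathbf E(\sigma_t\mid\mathcal H_{t-1})=g_t^2$, unless $t\le l$ or the list is constant. By (8) and $G_l\le 2l/n$, these exceptions carry total weight $o_p(1)$. Thus $\sum\sigma_t=1+o_p(1)$ on $\{\max_t|g_t|\le\varepsilon_n\}$. By continuity of Brownian motion, $T_n^*=\sum g_t\chi_t+o_p(1)$ on that event.

Choose $\varepsilon_n$ so that the event has $P$-probability tending to one. Apply this conclusion and (9) under both $P$ and $P^a$, and use Lemma A2(i). We obtain
$$T_n^*(\beta_0)-T_n^*(\beta)=\sum z_t\{\varphi(u_t+a_t)-\varphi(u_t)\}/\sqrt I+o_p(1).$$
Lemma A3(ii) and Theorem 3(c) complete the proof. ∎

## C. Proof of Proposition 1

Let $\xi_s':=b_n^{-1}\xi_s1\{|\xi_s|\le Mb_n\}$. We use two consequences of the classical convergence criteria for sums of independent variables. First, $\limsup_nP(\max_{s\le n}|\xi_s|>Mb_n)\to0$ as $M\to\infty$. Second, $|\mathbf E\xi'_s|+\mathbf E\xi_s'^2\le C_M/n$. Taking second moments after truncation gives, for deterministic vectors $v_s$,
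$$\Big\|b_n^{-1}\sum_{s\le n}v_s\xi_s\Big\|=O_p\big(\max_s\|v_s\|\big).\tag{10}$$
Put $\vartheta_j:=\theta_j/\Theta_n$. Apart from the initial component, $Y_t=b_n^{-1}\sum_{s<t}\vartheta_{t-1-s}\xi_s$. So (10) gives SC.

(a) Assumption WP is unaffected by perturbations of $Y$ with norm $o_p(1)$. We may therefore drop $x^0$. By (10), we may also assume that $\vartheta_j=0$ for $j\ge l_n$, where $l_n=o(n)$.

Partial sums of $\vartheta$ are then at most $\sqrt{l_n}$ in absolute value. So (10) gives $\sum_{t\le nr}Y_t=o_p(\sqrt n)$ for each $r$. This is uniform in $r$, because a sum over $j$ consecutive terms is at most $\sqrt j\,\|Y\|$ in absolute value.

Fix $r$, and write $(Y_t)_{t\le nr}=b_n^{-1}\sum_sv_s\xi_s$. Here $\|v_s\|\le1$, and $v_s\perp v_{s'}$ if $|s-s'|\ge l_n$. Moreover, $\|v_s\|\to1$ uniformly for $s\le nr-l_n-1$, and $v_s=0$ for $s\ge nr$.

Replace $\xi_s/b_n$ by $\xi_s'-\mathbf E\xi_s'$. The centring changes the vector by $O(\sqrt{l_n/n})$ in norm. The cross terms in the squared norm then have second moment $O(l_n/n)$. The diagonal terms with $nr-l_n-1<s<nr$ have total expectation $o(1)$. Hence
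$$Q_n(r)=b_n^{-2}\sum_{s\le nr}\xi_s^2+o_p(1).$$
If $\alpha=2$, this converges to $r$, by Raikov's theorem. If $\alpha<2$, it converges to an $\alpha/2$-stable subordinator.

(b) Let $K_n(j/n):=n^{-1/2}\sum_{i\le j}\vartheta_i$. By the Cauchy–Schwarz inequality, these functions are asymptotically equicontinuous. So $K$ is continuous and the convergence is uniform.

The sum $n^{-1/2}\sum_{nr<t\le nr'}Y_t$ is an $\mathcal F_{\lfloor nr\rfloor}$-measurable variable plus
$$b_n^{-1}\sum_{\lfloor nr\rfloor<s<\lfloor nr'\rfloor}K_n\Big(\frac{\lfloor nr'\rfloor-1-s}{n}\Big)\xi_s .$$
This term is independent of $\mathcal F_{\lfloor nr\rfloor}$. Approximate $K$ by step functions and use (10). The term converges in law to the stable integral of $K(r'-\cdot)$ over $[r,r']$. That law is nondegenerate, and hence continuous. Distribution functions converge uniformly to a continuous limit, so LF follows. ∎

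## D. Proofs for Sections 5–7

**Proof of Theorem 5.** Shifting $\mu$, we may assume that $F$ has median zero.

(a) Let $M=\sum\lambda_t\epsilon_t$, where the $\epsilon_t$ are martingale differences, each with conditional range at most two. Hoeffding's lemma gives $\mathbf Ee^{vM-v^2\Lambda/2}\le1$. Integrate over $v\sim N(0,1)$ and apply Markov's inequality. Then $|M|$ exceeds the right side of (6) with probability at most $p_{ij}$.

Take $\epsilon_t=\operatorname{sgn}u_t$ and sum over $(i,j,\varsigma)$. This gives $P(\beta\notin\mathcal C')\le p'$, and Theorem 1 completes the proof.

(b) Let $H_n(\theta):=\inf_c\sum_{t>k}\min\{1,\theta^2(Y_t-c)^2\}$. We first show that $S_k/s_n$ is bounded away from zero and that, for every $M$,
$$\lim_{\theta\to\infty}\liminf_nP\big(H_n(\theta)>M\log\theta\big)=1.\tag{11}$$

Under LF, the means of $Y$ over the first two eighths of the sample differ by at least order $n^{-1/2}$. This gives the claim about $S_k$. The same holds for the means over the last two quarters.

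Clip $Y_t$ and $c$ to $[-1/\theta,1/\theta]$. This changes the block sums by at most $\theta\|Y\|^2=o_p(\sqrt n)$. Each summand of $H_n$ is at least $\theta^2/4$ times the squared difference of the clipped values. So $H_n(\theta)$ is at least of order $\theta^2$, which proves (11).

In the other cases, the claim about $S_k$ is in Step 1 of the proof of Theorem 3. Split $(k,n]$ into $\lfloor\theta^\alpha\rfloor$ blocks of equal length, with $\alpha=2$ for regular predictors. Each block contributes at least $\min\{1,\theta^2\Delta Q_n\}+o_p(1)$, where $\Delta Q_n$ is the increment of $Q_n$ over the block. The limiting increments are i.i.d. and of order $\theta^{-2}$. By the law of large numbers, $H_n(\theta)$ is at least of order $\theta^\alpha$. This again gives (11).

Now fix $\varepsilon>0$. Choose $C_1\ge1$ such that $\sum_{t>k}Z_t^2\le C_1^2$ with probability at least $1-\varepsilon$ for large $n$. By (11), for any $M$ there is an arbitrarily large $i$ such that
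$$\inf_c\sum_{t>k}\min\{1,(iZ_t-c)^2\}\ge M\log i$$
with probability at least $1-\varepsilon$ for large $n$. Put $J:=\lceil4iC_1\rceil$.

Suppose that $|\beta_0-\beta|\ge i/\sqrt{S_k}$, and let $\mu_0$ be arbitrary. The residuals have the form $u_t+\kappa(iZ_t-c)$ with $|\kappa|\ge1$. We choose an instrument $(i,j,\varsigma)$ with $|j|\le J$ as follows.

- If $|c|\sqrt n\le J$, consider $(j,\varsigma)=(\lceil c\sqrt n\rceil,+)$ and $(\lfloor c\sqrt n\rfloor,-)$. The two instruments have disjoint supports. Their sum is within $n^{-1/2}$ of $\min\{1,|iZ_t-c|\}$ at each $t$. So one of them has $\Lambda\ge(\sqrt{M\log i}-1)^2/2$.
- If $c\sqrt n>J$, take $(J,-)$. At least $n/2$ indices $t>k$ have $|iZ_t|\le J/(2\sqrt n)$. So $\Lambda\ge J^2/8$ for large $n$. The case $c\sqrt n<-J$ is symmetric.

On the support of the chosen instrument, $\varsigma(iZ_t-c)\ge\lambda_t$. With $\varsigma':=\varsigma\operatorname{sgn}\kappa$, the left side of (6) is therefore at least $\sum\lambda_t\operatorname{sgn}(\varsigma'u_t+\lambda_t)$. The compensator of this sum is at least $2\Lambda\min_{[-1,1]}f$.

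Apply the bound from part (a), with $\varepsilon$ in place of $p'$, to the centred sums for all instruments and both signs $\varsigma'$. These sums do not involve $(\mu_0,\beta_0)$. With probability at least $1-2\varepsilon$, the centred sum is $O(\{\Lambda(\log\Lambda+\log i)\}^{1/2})$. So is the right side of (6). The constants depend only on $p'$, $\varepsilon$ and $C_1$.

For $M$ and $i$ large enough, (6) therefore fails. Thus $\mathcal C'\subset[\beta-i/\sqrt{S_k},\,\beta+i/\sqrt{S_k}]$ with probability at least $1-4\varepsilon$ for large $n$. ∎

**Proof of Theorem 6.** Take $a_t=(\beta-\beta_0)(X_t-c_n)$. The test rejects with probability at most $p$ under $P^a$. For every $\lambda>0$, its power is therefore at most $\lambda p+\mathbf E(1-\lambda L_n)_+$.

Part (a) follows from Lemma A2(ii) with $\lambda=1$. Part (b) follows from Lemma A2(iii) on minimizing the limit over $\lambda$.

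For (c), we build a null model that imitates the alternative. Let $\delta:=h/n$ with $h\ne0$. Define, backwards in time,
$$v_n:=0,\qquad\pi_t:=v_t+\delta^2,\qquad v_{t-1}:=\pi_t/(1-\pi_t).$$
If $\pi_t\le2n\delta^2$, then $\pi_t^2/(1-\pi_t)\le8h^2\delta^2\le\delta^2$. By induction, $\pi_t\le v_{t-1}\le2(n-t+1)\delta^2$.

Let $\mu\sim N(0,v_0)$ be $\mathcal F_0$-measurable, and let $y_t=\mu+u_t$. With $\hat\mu_0=x_0=0$ and independent standard normal $u_t,\epsilon_t$, generate
$$\hat\mu_t':=\hat\mu_{t-1}+\pi_t(y_t-\hat\mu_{t-1}),\qquad \xi_t:=\frac{\delta(\mu-\hat\mu_t')}{\pi_t}+\Big(1-\frac{\delta^2}{\pi_t}\Big)^{1/2}\epsilon_t,\qquad\hat\mu_t:=\hat\mu_t'+\delta\xi_t ,$$
and $x_t:=x_{t-1}+\xi_t$. This model satisfies IID with $\beta=0$.

Gaussian updating shows, by induction, that $\mu$ is $N(\hat\mu_t,v_t)$ given the observations up to time $t$. Given the observed past, $y_t$ is $N(\hat\mu_{t-1},1+v_{t-1})$. Given $y_t$ as well, $\xi_t$ is $N(0,1)$, exactly as under the alternative.

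Moreover, $\hat\mu_t-\delta x_t=\sum_{j\le t}\pi_j(y_j-\hat\mu_{j-1})$. This is a martingale with variance $\sum_{j\le t}\pi_jv_{j-1}\le4h^4/n$. The Kullback–Leibler divergence of this law of the observations from the alternative is therefore
$$\frac12\sum_t\big\{\mathbf E(\hat\mu_{t-1}-\delta x_{t-1})^2+v_{t-1}-\log(1+v_{t-1})\big\}\le3h^4 .$$
By Pinsker's inequality, the total variation distance is at most $2h^2$. ∎

**Proof of Proposition 2.** By (3), $\sum z_t(y_t-\beta X_t)=\sum z_tu_t$.

(a) By (3), $\|z\|\to1$ and $\max_t|z_t|=o_p(1)$. Assumption MDE gives the conditional Lindeberg condition and $\hat\sigma^2\to_p\sigma^2$. The martingale central limit theorem applies (Hall and Heyde, 1980, Corollary 3.1).

(b) We have $\hat\beta-\beta=\sum z_tu_t/D_n$, and the numerator has variance at most $\sigma^2$. Apply Theorem 3(a), whose proof does not involve the errors. ∎
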